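\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumerate}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\wh{\widehat}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cyc}{Cyc}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title[The dual of a schurian S-ring]{The dual of a schurian S-ring need not be schurian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Evdokimov and Ponomarenko asked whether duality of Schur rings preserves schurity, and proved that it does over cyclic groups. We show that it does not in general. There are counterexamples of rank~$3$, over groups with a cyclic subgroup of index~$2$, and over elementary abelian $p$-groups for every prime $p$. Duality does not preserve separability either.
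\\
\\
\textbf{Keywords}: Schur ring, duality, schurity, separability.
\\
\textbf{MSC}: 05E30, 05C25, 20B25.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite abelian group. An \emph{S-ring} (\emph{Schur ring}) over $G$ is a subring of $\Z G$ spanned by the classes of a suitable partition of $G$, called its \emph{basic sets} (see Section~2). If a permutation group on $G$ contains all translations, then the orbits of the stabilizer of the identity are the basic sets of an S-ring. The S-rings obtained in this way are called \emph{schurian}. Every S-ring $\A$ over $G$ has a \emph{dual} S-ring $\wh\A$ over the character group $\wh G$. Two characters lie in the same basic set of $\wh\A$ when their sums over each basic set of $\A$ coincide.

S-rings were introduced by Schur~\cite{Schur}, and the first non-schurian ones were found by Wielandt~\cite{Wi}. Duality is due to Tamaschke~\cite{Tam} and, in the language of translation schemes, to Delsarte~\cite{Del}. It preserves the rank, the orbit S-rings of groups of automorphisms of $G$, tensor products and generalized wreath products (see~\cite[Section~2.3]{EP16}). Evdokimov and Ponomarenko~\cite{EP16} asked whether it also preserves schurity. They proved that this is so when $G$ is cyclic~\cite[Theorem~1.4]{EP16}. The answer is trivially positive if all S-rings over $G$ are schurian. The abelian groups with the latter property were narrowed down to a short list in~\cite{EKP} and were recently classified by Ryabov~\cite{Ry1,Ry2}. For arbitrary abelian groups we have found no answer in the literature.

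We answer the question in the negative. The first theorem shows that schurity can be lost already for strongly regular graphs, and by an arbitrarily large margin.

\begin{theo}\label{main1}
For every $m\geq 7$ there is a primitive schurian S-ring $\A$ of rank~$3$ over $C_2^{2m}$ such that the permutation group $\aut(\wh\A)$ has rank at least $\lfloor m/7\rfloor+3$. In particular, $\wh\A$ is not schurian.
\end{theo}

The second theorem shows that the failure is confined neither to even order nor to groups with many generators.

\begin{theo}\label{main2}
Let $p$ be a prime, let $P$ be $C_p^{2p-1}$ or $C_{p^2}\times C_p^{2p-3}$, and let $S_0,\ldots,S_{2p-2}$ be abelian groups, each having an automorphism of order $p$. Then every abelian group containing $P\times S_0\times\cdots\times S_{2p-2}$ admits a schurian S-ring whose dual is not schurian.
\end{theo}

\begin{corl}\label{cor}
There is a schurian S-ring with non-schurian dual over each of the following groups:
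\begin{enumerate}[{\rm (1)}]
\item $C_2\times C_{4k}$, where $k$ has at least three distinct odd prime divisors;
\item $C_p^r$, where $p$ is any prime and $r\geq 6p-3$.
\end{enumerate}
\end{corl}

Thus the theorem of Evdokimov and Ponomarenko does not extend even to groups with a cyclic subgroup of index~$2$. The same authors proved in~\cite{EP17} that the class of separable S-rings over cyclic groups is closed under duality. This result does not extend to abelian groups either (the definition of separability is recalled in Section~2).

\begin{theo}\label{main3}
There is a separable S-ring over $C_2^3\times C_3^3$ whose dual is not separable.
\end{theo}

The S-ring in Theorem~\ref{main1} comes from an affine orthogonal group, in which we replace the translation group by another regular elementary abelian subgroup. Non-normal regular abelian subgroups of primitive affine groups were noticed by Li~\cite{Li}, and we use their description by radical rings due to Caranti, Dalla Volta and Sala~\cite{CDS}. Non-abelian regular groups on the same graphs were used to construct partial difference sets in~\cite{DPSS}.

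The proofs of Theorems~\ref{main2} and~\ref{main3} combine two known devices. One is to link the actions of a permutation group on different sections, as in the non-schurian S-rings over cyclic groups of~\cite{EP01}. The other is to use permutations given by polynomials of degree $p$, as in the examples of non-CI elementary abelian groups in~\cite{Muz,Sp,Som}. In our construction a polynomial of degree $p$ violates a linear relation between the actions on certain sections, while every automorphism of the dual S-ring has to obey this relation.

Sections~2 and~3 contain the necessary facts on S-rings and on duality. The S-rings of rank~$3$ are constructed in Section~4, and those with linked sections in Section~5. In Section~6 we refine one of the latter to a separable S-ring. The theorems are proved in Section~7.

\subsection*{Notation.}

All groups underlying S-rings are finite and abelian. Character groups are written multiplicatively, and other such groups additively unless stated otherwise.

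The cyclic group of order $n$ is $C_n$, and the field of order $p$ is $\F_p$.

For $X\subseteq G$, we write $\underline X$ for the sum of the elements of $X$ in $\Z G$, and we put $\rad(X)=\{g\in G: g+X=X\}$.

The group of all translations of $G$ is $G_r$.

If $K$ is a permutation group on $G$ or on $\wh G$, then $K_e$ is the stabilizer of the identity element. When $K$ is transitive, its \emph{rank} is the number of orbits of $K_e$.

For $H\leq G$, we put $H^\perp=\{\chi\in\wh G: H\leq\ker\chi\}$.

For $\chi\in\wh G$ and $\sigma\in\aut(G)$, the character $g\mapsto\chi(g^\sigma)$ is denoted by $\chi^\sigma$.

\section{S-rings}

The facts stated without proof in this section can be found in~\cite[Sections~2 and~3]{EP16}.

A subring $\A$ of $\Z G$ is an \emph{S-ring} over $G$ if it is spanned by the elements $\underline X$, where $X$ runs over a partition of $G$ that contains $\{0\}$ and is invariant under $X\mapsto -X$. The classes are the \emph{basic sets}, and their number is the \emph{rank} of $\A$. A subgroup which is a union of basic sets is an \emph{$\A$-subgroup}. If there are none besides $\{0\}$ and $G$, then $\A$ is \emph{primitive}. For $\A$-subgroups $L\leq U$, the images in $U/L$ of the basic sets contained in $U$ are the basic sets of an S-ring $\A_{U/L}$. We call $U/L$ an \emph{$\A$-section}.

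A \emph{similarity} from $\A$ to an S-ring $\A'$ over $G'$ is a ring isomorphism $\varphi$ that takes the elements $\underline X$, for basic sets $X$ of $\A$, to the elements $\underline{X^\varphi}$, for basic sets $X^\varphi$ of $\A'$. It preserves the sizes of basic sets and commutes with $X\mapsto -X$ and with taking radicals. It also gives an isomorphism between the lattices of $\A$-subgroups and $\A'$-subgroups, and similarities between the S-rings on corresponding sections.

A bijection $g:G\to G'$ is an \emph{isomorphism inducing} $\varphi$ if $x-y\in X$ implies $x^g-y^g\in X^\varphi$ for every basic set $X$. The isomorphisms of $\A$ inducing the identity similarity form the group $\aut(\A)$, which contains $G_r$. We call $\A$ \emph{separable} if every similarity from $\A$ to an S-ring over an abelian group is induced by an isomorphism.

For $G_r\leq K\leq\sym(G)$, let $V(K,G)$ be the S-ring whose basic sets are the orbits of $K_e$. These are the \emph{schurian} S-rings. An S-ring $\A$ is schurian exactly when $\aut(\A)_e$ is transitive on each basic set. If $U/L$ is a section of $\A=V(K,G)$, then the basic sets of $\A_{U/L}$ are the orbits of the group induced by $K_e$ on $U/L$, and $\A_{U/L}$ is schurian. For $M\leq\aut(G)$ we put $\cyc(M,G)=V(G_rM,G)$; its basic sets are the orbits of $M$.

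\begin{lemm}\label{extend}
Let $H\leq G$ and let $\A$ be a schurian S-ring over $H$. Then there is a schurian S-ring $\B$ over $G$ such that $H$ is a $\B$-subgroup and $\B_H=\A$.
\end{lemm}

\begin{proof}
Let $\A=V(K,H)$. Consider the permutations $g$ of $G$ that permute the $H$-cosets and are such that, for each $a\in G$, the permutation $h\mapsto(h+a)^g-a^g$ of $H$ belongs to $K$. They form a group $\widetilde K\geq G_r$, and $\widetilde K_e$ induces $K_e$ on $H$. Take $\B=V(\widetilde K,G)$.
\end{proof}

\section{Dual S-rings}

The dual $\wh\A$ is an S-ring of the same rank as $\A$. We identify the character group of a section $U/L$ with $L^\perp/U^\perp$.

\begin{lemm}\label{dual}
{\rm (\cite[Section~2.3]{EP16})}
Let $\A$ be an S-ring over $G$.
\begin{enumerate}[{\rm (1)}]
\item $H$ is an $\A$-subgroup if and only if $H^\perp$ is an $\wh\A$-subgroup.
\item If $U/L$ is an $\A$-section, then the dual of $\A_{U/L}$ is $\wh\A_{L^\perp/U^\perp}$.
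\item If $\A=\cyc(M,G)$, then the basic sets of $\wh\A$ are the orbits of $M$ on $\wh G$.
\end{enumerate}
\end{lemm}

The three statements together give the following.

\begin{lemm}\label{restrict}
Let $U/L$ be an $\A$-section with $\A_{U/L}=\cyc(M,U/L)$, and let $X$ be a basic set of $\wh\A$ meeting $L^\perp$. Then $X\subseteq L^\perp$, and the restrictions to $U$ of the characters in $X$ form one orbit of $M$ on the characters of $U/L$.
\end{lemm}

\begin{lemm}\label{over}
Let $H\leq G$. If there is a schurian S-ring with non-schurian dual over $H$, then there is one over $G$.
\end{lemm}

\begin{proof}
Let $\A$ be such an S-ring over $H$, and let $\B$ be given by Lemma~\ref{extend}. By Lemma~\ref{dual}(2), the S-ring $\wh\B_{\wh G/H^\perp}=\wh\A$ is not schurian. Hence neither is $\wh\B$.
\end{proof}

\begin{lemm}\label{dualsim}
Let $\A\subset\B$ be S-rings over $G$, and let $\tau$ be a similarity of $\B$ of order~$2$ whose fixed elements form $\A$. Then $\wh\B$ has a similarity $\wh\tau$ of order~$2$ whose fixed elements form $\wh\A$.
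\end{lemm}

\begin{proof}
Identify $\mathbb C\otimes\B$ with the space of functions on $G$ that are constant on the basic sets. The similarities of $\B$ are precisely the linear automorphisms of this space which preserve both convolution and pointwise multiplication. The Fourier transform maps $\mathbb C\otimes\B$ onto $\mathbb C\otimes\wh\B$ and $\mathbb C\otimes\A$ onto $\mathbb C\otimes\wh\A$. It interchanges the two products up to scalar factors. So we may take for $\wh\tau$ the conjugate of $\tau$ by the Fourier transform.
\end{proof}

\section{S-rings of rank 3}

Let $E_0$ be the $14$-dimensional space over $\F_2$ with basis $b_I$, where $I$ runs over the nonempty proper subsets of $\Omega=\{1,2,3,4\}$. Put $b_Ib_J=b_{I\cup J}$ if $I\cap J=\varnothing$ and $I\cup J\neq\Omega$, and $b_Ib_J=0$ otherwise. This makes $E_0$ a commutative associative algebra. For $u=\sum_I u_Ib_I$ define
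$$
Q(u)=\sum_{\{I,\,\Omega\setminus I\}}u_Iu_{\Omega\setminus I}\in\F_2,
\qquad
\delta(u)=\sum_{\{I,J\}}u_Iu_J\,b_Ib_J\in E_0,
$$
where both sums run over unordered pairs of distinct sets.

Fix $m\geq 7$ and put $k=\lfloor m/7\rfloor$. Let $E'$ be a space of dimension $2m-14k$ with zero multiplication, with $\delta=0$, and with a nondegenerate hyperbolic quadratic form $Q$. Let $E$ be the direct sum of $k$ copies of $E_0$ and of $E'$. The multiplication and $\delta$ are defined on $E$ componentwise, and $Q$ is the orthogonal sum. Then $Q$ is a nondegenerate hyperbolic form on $E$. Denote its polar form by $B$, and the span of all products in $E$ by $E^2$.

\begin{lemm}\label{algebra}
The following hold for all $u,v,w\in E$:
\begin{enumerate}[{\rm (1)}]
\item $u^2=0$ and $B(uv,w)=B(u,vw)$;
\item $\delta(u+v)=\delta(u)+\delta(v)+uv$, $\delta(E)\subseteq E^2$ and $\delta(E^2)=\{0\}$;
\item $Q(u+uv)=Q(u)$.
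\end{enumerate}
Moreover, $Q$ and $\delta$ both vanish on some subspace of dimension $m$.
\end{lemm}

\begin{proof}
All statements are obvious in $E'$, so it suffices to check them in $E_0$ with $m=7$. We have $b_I^2=0$, and $B(b_Ib_J,b_K)=1$ exactly when $I,J,K$ partition $\Omega$. This gives~(1). The first two claims in~(2) follow from the definition of $\delta$. The third holds because $E_0^2$ is spanned by the $b_I$ with $|I|\geq 2$, and any two of these have zero product.

By~(1), $B(uv,uv')=B(u^2v,v')=0$. So $Q(uv)$ is additive in $v$ and, by symmetry, in $u$. It vanishes on pairs of basis vectors, hence everywhere. Since also $B(u,uv)=B(u^2,v)=0$, we get~(3). Finally, $Q$ and $\delta$ vanish on the span of the seven vectors $b_I$ with $4\in I$.
\end{proof}

Let $G$ be the set $E$ with the operation $u\circ v=u+v+uv$. This operation is commutative and associative, $0$ is its identity, and $u\circ u=0$. Thus $G\cong C_2^{2m}$. Let $K$ be the group of affine transformations of $E$ whose linear parts preserve $Q$.

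\begin{lemm}\label{rank3}
We have $G_r\leq K$. The S-ring $\A=V(K,G)$ is primitive, and its basic sets are $\{0\}$,
$$
X_0=\{u\neq 0: Q(u)=0\}\quad\text{and}\quad X_1=\{u: Q(u)=1\}.
$$
\end{lemm}

\begin{proof}
The translation of $G$ by $v$ is the affine map $u\mapsto(u+uv)+v$. It lies in $K$ by Lemma~\ref{algebra}(3). The group $K_e$ is the orthogonal group of $Q$, whose orbits are as stated by Witt's theorem. Neither $|X_0|+1=2^{2m-1}+2^{m-1}$ nor $|X_1|+1=2^{2m-1}-2^{m-1}+1$ divides $|G|$. Hence $\A$ is primitive.
\end{proof}

Put $\lambda(u)=u+\delta(u)$. By Lemma~\ref{algebra},
$$
\delta(u\circ v)=\delta(u+v)+\delta(uv)+(u+v)uv=\delta(u)+\delta(v)+uv,
$$
and therefore $\lambda(u\circ v)=\lambda(u)+\lambda(v)$. If $\lambda(u)=0$, then $u=\delta(u)\in E^2$, whence $u=\delta(u)=0$. So $\lambda$ is an isomorphism from $G$ onto $(E,+)$. It follows that the characters of $G$ are
$$
\chi_a(u)=(-1)^{B(a,\lambda(u))},\qquad a\in E.
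$$
We identify $\wh G$ with $(E,+)$ by means of $\chi_a\mapsto a$, and we define
$$
F(a)=Q(a)+B(a,\delta(a)).
$$

\begin{lemm}\label{walsh}
The basic sets of $\wh\A$ are $\{0\}$, $\{a\neq 0: F(a)=0\}$ and $\{a: F(a)=1\}$.
\end{lemm}

\begin{proof}
Let $a\in E$. By Lemma~\ref{algebra},
$$
Q(a\circ u)=Q(a)+Q(u+ua)+B(a,u+ua)=Q(a)+Q(u)+B(a,u).
$$
Also, since $B(a,a)=0$,
$$
B(a,\lambda(a\circ u))=B(a,\delta(a))+B(a,u)+B(a,\delta(u)).
$$
Substituting $v=a\circ u$, we obtain
$$
\sum_{v\in G}(-1)^{Q(v)}\chi_a(v)=(-1)^{F(a)}\sum_{u\in E}(-1)^{Q_a(u)},
\quad\text{where } Q_a(u)=Q(u)+B(a,\delta(u)).
$$
The function $Q_a$ is a quadratic form with polar form $(u,v)\mapsto B(u+ua,v)$. This form is nondegenerate, because the map $u\mapsto u+ua$ is its own inverse. By Lemma~\ref{algebra}, $Q_a$ vanishes on a subspace of dimension $m$. So $Q_a$ is hyperbolic, and the sum on the right equals $2^m$.

For $a\neq 0$ the sum of $\chi_a$ over $G$ is zero. Hence its sum over $X_1$ equals $-2^{m-1}(-1)^{F(a)}$, and this value determines its sum over $X_0$. The lemma follows.
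\end{proof}

\begin{lemm}\label{orbits}
The group $\aut(\wh\A)_e$ has at least $k+1$ orbits on $\{a\neq 0: F(a)=0\}$.
\end{lemm}

\begin{proof}
For $a\in E$, let $T(a)$ be the set of all $y\in E$ for which there exists $z\in E$ such that the function
\begin{equation}\label{four}
x\mapsto F(x)+F(x+a)+F(x+y)+F(x+z)
\end{equation}
is constant. Every $g\in\aut(\wh\A)$ satisfies $F(x^g+y^g)=F(x+y)$ by Lemma~\ref{walsh}. Therefore $|T(a)|$ is constant on each orbit of $\aut(\wh\A)_e$.

Let $N=\{s\in E: sE=0\}$. It is spanned by $E'$ and the vectors $b_I$ with $|I|=3$ from all copies of $E_0$. In particular, $\delta$ vanishes on $N$. We claim that
\begin{equation}\label{T}
T(a)=\{y\in E: ay\in N\}.
\end{equation}
Lemma~\ref{algebra} gives
$$
F(x+y)=F(x)+F(y)+B(y,\delta(x))+B(x,\lambda(y)).
$$
Put $s=a+y+z$. Then the function~\eqref{four} is constant if and only if
$$
h(x)=B(s,\delta(x))+B(x,\lambda(a)+\lambda(y)+\lambda(z))
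$$
vanishes identically. We have $h(x+x')+h(x)+h(x')=B(sx,x')$, so $h=0$ forces $s\in N$.

Suppose now that $s\in N$. Then $B(s,\delta(x))=0$, because $\delta(x)\in E^2$. Moreover,
$$
\lambda(z)=\lambda(a+y+s)=\lambda(a)+\lambda(y)+ay+s.
$$
Thus $h(x)=B(x,ay+s)$, and $h=0$ exactly when $s=ay$. This proves Eq.~\eqref{T}.

Let $a_0$ be the vector $b_{\{1,2,3\}}$ of the first copy of $E_0$. For $1\leq j\leq k$, let $a_j$ be the sum of the vectors $b_{\{1\}}$ of the first $j$ copies. Then $a_j\neq 0$ and $F(a_j)=0$ for $0\leq j\leq k$. We have $a_jy\in N$ if and only if the coordinates of $y$ at $b_{\{2\}}$, $b_{\{3\}}$ and $b_{\{4\}}$ vanish in each of the first $j$ copies. Hence $|T(a_j)|=2^{2m-3j}$, and $a_0,\ldots,a_k$ lie in different orbits.
\end{proof}

\begin{rem}
The identity map of $E$ is an isomorphism from $\A$ to the S-ring $V(K,(E,+))$. The dual of the latter is schurian by Lemma~\ref{dual}(3). Thus isomorphic S-rings over $C_2^{2m}$ can have non-isomorphic duals. In terms of bent functions, $u\mapsto Q(\lambda^{-1}(u))$ and $Q$ have isomorphic Cayley graphs, but their duals $F$ and $Q$ do not. This kind of equivalence of bent functions was studied by Leopardi~\cite{Leo}.
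\end{rem}

\section{S-rings with linked sections}

In this section $p$, $P$ and $S_0,\ldots,S_n$ are as in Theorem~\ref{main2}, where $n=2p-2$. We put
$$
S=S_0\times\cdots\times S_n,\qquad S^{(i)}=\prod_{j\neq i}S_j,\qquad G=P\times S.
$$
Choose $\sigma_i\in\aut(S_i)$ of order $p$ and extend it to $S$ by the identity on $S^{(i)}$. Let
$$
M=\langle\sigma_0,\ldots,\sigma_n\rangle,\qquad
M_0=\{\sigma_0^{c_0}\cdots\sigma_n^{c_n}: c_i\in\F_p,\ c_0+\cdots+c_n=0\}.
$$
Then $|M|=p^{n+1}$ and $|M:M_0|=p$.

The group $P$ has a subgroup $W=\langle w\rangle$ of order $p$ with $P/W\cong C_p^n$. We identify $P/W$ with $\F_p^n$ and write $\bar x$ for the image of $x\in P$. Let $v_1,\ldots,v_n$ be the standard basis of $\F_p^n$, and let $x_i\in P$ satisfy $\bar x_i=v_i$. Put
\begin{equation}\label{sum}
x_0=-(x_1+\cdots+x_n),\qquad v_0=\bar x_0=-(1,\ldots,1).
\end{equation}

For $f:\F_p^n\to\F_p$ let $\Delta_if(v)=f(v+v_i)-f(v)$. Denote by $\cF$ the space of those $f$ for which $\Delta_if(v+v_i)=\Delta_if(v)$ for all $v$ and all $0\leq i\leq n$. In other words, $f$ is affine on every line parallel to one of $v_0,\ldots,v_n$. The space $\cF$ is invariant under translations of the argument.

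\begin{lemm}\label{poly}
For any $c_0,\ldots,c_n\in\F_p$ there exists $f\in\cF$ such that $f(0)=0$ and $f(v_i)=c_i$ for all $i$.
\end{lemm}

\begin{proof}
Linear functions realize all tuples with $c_0+\cdots+c_n=0$. So it suffices to realize one tuple with nonzero sum. Let $e_j$ be the elementary symmetric polynomial of degree $j$ in $n$ variables. The polynomial $e_p$ is affine in each variable. Counting monomials, we find that
$$
e_p\big(v+t(1,\ldots,1)\big)=\sum_{j=0}^{p}\binom{p-2+j}{j}t^je_{p-j}(v).
$$
Modulo $p$, the binomial coefficient is $-1$ for $j=1$, is $0$ for $2\leq j\leq p-1$, and is $1$ for $j=p$. As $t^p=t$ in $\F_p$, the right side equals $e_p(v)+t(1-e_{p-1}(v))$. Hence $e_p\in\cF$. Moreover, $e_p(v_0)=-1$ and $e_p(0)=e_p(v_1)=\cdots=e_p(v_n)=0$.
\end{proof}

Let $f\in\cF$, and let $t=(t_0,\ldots,t_n)$ consist of functions $t_i:\F_p^n\to S_i$ with $t_i(v+v_i)=t_i(v)$ for all $v$. Define a permutation $g_{f,t}$ of $G$ by
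$$
(x,s_0,\ldots,s_n)\mapsto(x+f(\bar x)w,\,s_0',\ldots,s_n'),
\qquad
s_i'=s_i^{\,\sigma_i^{\Delta_if(\bar x)}}+t_i(\bar x).
$$
Applying first $g_{f,t}$ and then $g_{f',t'}$ gives $g_{f+f',t''}$, where
$$
t_i''(v)=t_i(v)^{\sigma_i^{\Delta_if'(v)}}+t_i'(v).
$$
The function $t''_i$ is again invariant under translation by $v_i$, because $f'\in\cF$. Therefore the permutations $g_{f,t}$ form a group $N$. This group contains the translations by $W\times S$ and is normalized by $G_r$. Put
$$
K=NG_r,\qquad \A=V(K,G).
$$
An element of $K$ induces a translation on $P/W$, and it lies in $N$ if this translation is trivial. So $K_e$ consists of the $g_{f,t}$ with $f(0)=0$ and $t_i(0)=0$ for all $i$.

Let $P_i=\langle x_i,w\rangle$ and $U_i=P_i\times S$. We identify $U_i/S^{(i)}$ with $P_i\times S_i$. Let $\alpha_i$ be the automorphism of $P_i\times S_i$ which acts on $S_i$ as $\sigma_i$ and takes each $x\in P_i$ with $\bar x=jv_i$ to $x+jw$. It has order $p$.

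\begin{lemm}\label{sections}
The groups $S_i$, $S^{(i)}$, $S$ and $U_i$ are $\A$-subgroups, and
$$
\A_S=\cyc(M,S),\qquad \A_{U_i/S^{(i)}}=\cyc(\langle\alpha_i\rangle,P_i\times S_i).
$$
\end{lemm}

\begin{proof}
Let $g=g_{f,t}\in K_e$ and put $c_i=f(v_i)=\Delta_if(0)$. Then $g$ acts on $S$ as $\sigma_0^{c_0}\cdots\sigma_n^{c_n}$, and it maps each $U_i$ to itself. If $\bar x=jv_i$, then
$$
f(\bar x)=jc_i,\qquad \Delta_if(\bar x)=c_i,\qquad t_i(\bar x)=0.
$$
So $g$ induces $\alpha_i^{c_i}$ on $U_i/S^{(i)}$. By Lemma~\ref{poly}, every tuple $(c_0,\ldots,c_n)$ occurs.
\end{proof}

We regard a character of $P$ or of $S_i$ as a character of $G$ which is trivial on the other direct factors. For each $i$ fix $\psi_i\in\wh{S_i}$ with $\psi_i^{\sigma_i}\neq\psi_i$, and put $\psi=\psi_0\cdots\psi_n$. The stabilizer of $\psi|_S$ in $M$ is trivial.

\begin{lemm}\label{key}
If $g\in\aut(\wh\A)_e$, then $\psi^g|_S$ belongs to the $M_0$-orbit of $\psi|_S$.
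\end{lemm}

\begin{proof}
Choose $\chi\in\wh P$ with $\chi(w)\neq 1$, and fix $i$. The characters $\chi$, $\psi_i$ and $\chi\psi_i^{-1}$ are trivial on $S^{(i)}$. Since $g\in\aut(\wh\A)_e$, they lie in the same basic sets as $\chi^g$, $\psi_i^g$ and $\chi^g(\psi_i^g)^{-1}$, respectively. By Lemmas~\ref{restrict} and~\ref{sections}, there are $c_i,c_i',c_i''\in\F_p$ such that the following equalities hold on $P_i\times S_i$:
\begin{equation}\label{three}
\chi^g=\chi^{\alpha_i^{c_i}},\qquad
\psi_i^g=\psi_i^{\alpha_i^{c_i'}},\qquad
\chi^g(\psi_i^g)^{-1}=(\chi\psi_i^{-1})^{\alpha_i^{c_i''}}.
\end{equation}
Substitute the first two equalities into the third. Evaluation at $x_i$ gives $\chi(w)^{c_i}=\chi(w)^{c_i''}$, so $c_i=c_i''$. Restriction to $S_i$ gives $c_i'=c_i''$, because the $\langle\sigma_i\rangle$-orbit of $\psi_i$ has size $p$. Thus $c_i'=c_i$.

The first equality in Eq.~\eqref{three} yields $\chi^g(x_i)=\chi(x_i)\chi(w)^{c_i}$. Now $\chi$ and $\chi^g$ are characters of $G$, and $x_0+\cdots+x_n=0$ by Eq.~\eqref{sum}. Taking the product over all $i$, we conclude that
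$$
c_0+\cdots+c_n=0.
$$

Finally, $\psi\psi_i^{-1}$ lies in $S_i^\perp$, which is an $\wh\A$-subgroup by Lemmas~\ref{dual}(1) and~\ref{sections}. Hence $\psi^g(\psi_i^g)^{-1}\in S_i^\perp$ as well. So $\psi^g$ agrees on $S_i$ with $\psi_i^g$, that is, with $\psi_i^{\sigma_i^{c_i}}$. Therefore $\psi^g|_S=(\psi|_S)^\sigma$ for $\sigma=\sigma_0^{c_0}\cdots\sigma_n^{c_n}\in M_0$.
\end{proof}

\section{A separable S-ring}

We keep the notation of Section~5 and take $p=2$, $P=C_2^3$ and $S_i=\langle u_i\rangle\cong C_3$ for $i=0,1,2$. Then $\sigma_i$ inverts $S_i$, and $\cF$ consists of all functions $\F_2^2\to\F_2$. The affine functions have index~$2$ in $\cF$. So $G_r$ and the permutations $g_{f,t}$ with $f$ affine generate a subgroup $K^*$ of index~$2$ in $K$. Put $\B=V(K^*,G)$.

For $I\subsetneq\{0,1,2\}$, let $Y_I$ be the set of elements of $S$ whose nonzero components are exactly those indexed by $I$. Put also
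$$
Y_\pm=\{\varepsilon_0u_0+\varepsilon_1u_1+\varepsilon_2u_2:\ \varepsilon_i\in\{1,-1\},\ \varepsilon_0\varepsilon_1\varepsilon_2=\pm1\}.
$$
The sets $Y_I$ and $Y_\pm$ are the orbits of $M_0$ on $S$. We argue as in Lemma~\ref{sections}, noting that $t_j(v_i)$ is arbitrary for $j\neq i$. This shows that the basic sets of $\B$ are the orbits $Y$ just listed, the sets $w+Y$, and, for $i=0,1,2$, the sets
\begin{gather*}
Z_i=\{x_i,\,x_i+w\}+S^{(i)},\qquad
Z_i^+=\{x_i+u_i,\,x_i+w-u_i\}+S^{(i)},\\
Z_i^-=w+Z_i^+=-Z_i^+.
\end{gather*}
The basic sets of $\A$ are the same, except that $Y_+$ is merged with $Y_-$, and $w+Y_+$ with $w+Y_-$.

Let $f=e_2$ be the polynomial from Lemma~\ref{poly}. The permutation $g_{f,0}\in K_e$ normalizes $K^*$, so it is an isomorphism of $\B$. It acts on $W\times S$ as $\sigma_0$. Hence the similarity $\tau$ it induces interchanges $Y_+$ with $Y_-$ and $w+Y_+$ with $w+Y_-$, and fixes all other basic sets. The fixed elements of $\tau$ form $\A$.

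\begin{lemm}\label{sep}
The S-ring $\B$ is separable.
\end{lemm}

\begin{proof}
Let $\varphi$ be a similarity from $\B$ to an S-ring over an abelian group $G'$. We denote the images of $\B$-subgroups by primes. Then $W'=\langle w'\rangle$ has order~$2$, and $S'=S_0'\times S_1'\times S_2'\cong C_3^3$. Further, $G'=P'\times S'$ with $|P'|=8$, and $U_i'=P_i'\times S'$, where $P_0',P_1',P_2'$ are distinct subgroups of order~$4$ containing $W'$. In particular, $P'/W'\cong C_2^2$.

The sets $Y_I$ are defined in terms of the subgroups $S_i$, so $Y_I^\varphi$ is the analogous subset of $S'$. The set $Y_+^\varphi$ consists of four elements all of whose components are nonzero. Like $Y_+$, it has an image of size~$4$ modulo each of the three factors. So no two of its elements differ in exactly one component. Consequently, we can choose generators $u_i'$ of $S_i'$ such that the isomorphism $u_i\mapsto u_i'$ takes $Y_+$ to $Y_+^\varphi$. Together with $w\mapsto w'$, it then induces $\varphi$ on all basic sets in $W\times S$.

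Fix $i$. The radicals of $Z_i$ and $Z_i^\pm$ contain $S^{(i)}$. Modulo $(S^{(i)})'$, the images of these three sets under $\varphi$ therefore partition $(P_i'\setminus W')\times S_i'$ into pairs. The pair corresponding to $Z_i$ is a $W'$-coset closed under negation, so it equals $P_i'\setminus W'$. The pair corresponding to $Z_i^+$ is disjoint from its translate by $w'$, and its image modulo $S'$ has size~$2$. So it has the form
$$
\{x_i'+u_i',\ x_i'+w'-u_i'\},\qquad x_i'\in P_i'\setminus W'.
$$
The relation $-Z_i^+=w+Z_i^+$ is preserved by $\varphi$, and it gives $2x_i'=0$. Thus $P'\cong C_2^3$ has the basis $w',x_1',x_2'$, and $x_0'+x_1'+x_2'\in W'$.

Let $\beta:G\to G'$ be the group isomorphism which takes $w,x_1,x_2,u_0,u_1,u_2$ to the corresponding primed elements. If $x_0'+x_1'+x_2'=0$, then $x_0^\beta=x_0'$ and $\beta$ induces $\varphi$.

Otherwise $x_0^\beta=x_0'+w'$. In this case let $\beta'$ be obtained from $\beta$ by sending $u_0$ to $-u_0'$ instead of $u_0'$. Then $\beta'$ takes each of $Z_i$ and $Z_i^\pm$ to its image under $\varphi$, whereas it takes $Y_\pm$ to $Y_\mp^\varphi$. So $X^{\beta'}=X^{\tau\varphi}$ for every basic set $X$. Since $\tau$ has order~$2$ and is induced by $g_{f,0}$, the bijection $g_{f,0}\beta'$ induces $\varphi$.
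\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{main1}]
The S-ring $\A$ of Lemma~\ref{rank3} is a primitive schurian S-ring of rank~$3$ over $C_2^{2m}$. By Lemmas~\ref{walsh} and~\ref{orbits}, the group $\aut(\wh\A)_e$ has at least $k+1$ orbits on one of the three basic sets of $\wh\A$. So it has at least $k+3\geq 4$ orbits altogether, where $k=\lfloor m/7\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Lemma~\ref{over}, it suffices to consider the group $G=P\times S$ of Section~5. The S-ring $\A=V(K,G)$ is schurian by construction. Let $X$ be the basic set of $\wh\A$ containing $\psi$. By Lemmas~\ref{restrict} and~\ref{sections}, the restrictions to $S$ of the characters in $X$ form the $M$-orbit of $\psi|_S$, which has size $p^{n+1}$. By Lemma~\ref{key}, the characters in the $\aut(\wh\A)_e$-orbit of $\psi$ have at most $p^n$ distinct restrictions to $S$. Thus $\aut(\wh\A)_e$ is not transitive on $X$, and $\wh\A$ is not schurian.
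\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For~(1), apply Theorem~\ref{main2} with $p=2$, $P=C_4\times C_2$ and $S_i=C_{q_i}$, where $q_0,q_1,q_2$ are distinct odd primes dividing $k$. For~(2), take $P=C_p^{2p-1}$ and $S_i=C_p^2$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $\A$, $\B$ and $\tau$ be as in Section~6. By Lemma~\ref{sep}, $\B$ is separable. Suppose that the similarity $\wh\tau$ of $\wh\B$ given by Lemma~\ref{dualsim} is induced by an isomorphism $g$. Composing $g$ with a translation, we may assume that it fixes the principal character. As $\wh\tau$ fixes $\wh\A$ elementwise, $g\in\aut(\wh\A)_e$.

Let $X$ be the basic set of $\wh\B$ containing $\psi$. Then $X^{\wh\tau}$ contains $\psi^g$, and $X\cup X^{\wh\tau}$ is a basic set of $\wh\A$. We have $\B_S=\cyc(M_0,S)$. So, by Lemmas~\ref{restrict} and~\ref{key}, both $X$ and $X^{\wh\tau}$ restrict on $S$ to the $M_0$-orbit of $\psi|_S$. On the other hand, $\A_S=\cyc(M,S)$. Hence $X\cup X^{\wh\tau}$ restricts to the $M$-orbit of $\psi|_S$, which is twice as large. This contradiction shows that $\wh\B$ is not separable.
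\end{proof}

\end{document}
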